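# A short proof of Major's estimate on the maximum of a class of stochastic integrals

Claude

*Autonomous unpublished manuscript*

*Summary:* Let $J_{n,k}(f)$ be the $k$-fold integral, without the diagonals, of a function $f$ with respect to a normalized empirical measure. Major proved that the supremum of these integrals over a bounded class with polynomial covering numbers satisfies essentially the same tail bound as a single integral. We give a short, self-contained proof of this theorem, under weaker conditions. The main step is to delete each sample point with probability $\frac12$ and to subtract an independent sample of Poisson size. This bounds $J_{n,k}$ directly by one homogeneous polynomial of random signs, which is then estimated by elementary chaining. Decoupling, the Hoeffding decomposition and induction on $k$ are not needed.

## 1. Introduction. Statement of the results

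Let $\xi_1,\dots,\xi_n$ be independent random variables with a common non-atomic distribution $\mu$ on a space $(X,\mathcal X)$, and let $\mu_n$ be their empirical measure. For a bounded measurable function $f$ on $X^k$ put

$$
J_{n,k}(f)=\frac{n^{k/2}}{k!}\int' f(u_1,\dots,u_k)\prod_{s=1}^k\bigl(\mu_n(du_s)-\mu(du_s)\bigr). \tag{1.1}
$$

The prime restricts the integration to points with pairwise different coordinates. We study the tail of $\sup_{f\in\mathcal F}|J_{n,k}(f)|$ for classes $\mathcal F$ of the following kind.

**Definition of $L_2$-dense classes.** *A class $\mathcal G$ of measurable functions on $(Y,\mathcal Y)$ is $L_2$-dense with parameter $D$ and exponent $L$ if the following holds. For every probability measure $\nu$ on $Y$ and every $0<\delta\le1$, there are at most $D\delta^{-L}$ elements of $\mathcal G$ such that each $g\in\mathcal G$ is at $L_2(\nu)$-distance less than $\delta$ from one of them.*

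**Theorem.** *Let $\mathcal F$ be a finite or countable $L_2$-dense class on $(X^k,\mathcal X^k)$ with parameter $D$ and exponent $L$. Suppose that, for some $0<\sigma\le1$, all $f\in\mathcal F$ satisfy*

$$
\sup|f|\le1,\qquad \int f^2\,d\mu^k\le\sigma^2. \tag{1.2}
$$

*There is a number $\gamma>0$, depending only on $k$, such that for $x>0$*

$$
P\Bigl(\sup_{f\in\mathcal F}|J_{n,k}(f)|\ge x\Bigr)\le e^2D\Bigl(\frac4\sigma\Bigr)^L\exp\Bigl\{-\gamma\Bigl(\frac x\sigma\Bigr)^{2/k}\Bigr\}\quad\text{if } n\sigma^2\ge\Bigl(\frac x\sigma\Bigr)^{2/k}. \tag{1.3}
$$

*In particular, with $C=e^2$, $\alpha=\gamma/2$, $M=4/\gamma$ and any $\beta\ge0$,*

$$
\begin{aligned}
P\Bigl(\sup_{f\in\mathcal F}|J_{n,k}(f)|\ge x\Bigr)&\le CD\exp\Bigl\{-\alpha\Bigl(\frac x\sigma\Bigr)^{2/k}\Bigr\}\\
&\text{if}\quad n\sigma^2\ge\Bigl(\frac x\sigma\Bigr)^{2/k}\ge M(L+\beta+1)^{3/2}\log\frac2\sigma .
\end{aligned} \tag{1.4}
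$$

Inequality (1.4) is the main theorem of Major [7]. There it is also assumed that $D\le n^\beta$, which we do not need. The proof shows as well that $(L+\beta+1)^{3/2}$ may be replaced by $L$.

**Corollary of the Theorem.** *Under the same conditions, for all $x>0$,*

$$
P\Bigl(\sup_{f\in\mathcal F}|J_{n,k}(f)|\ge x\Bigr)\le e^2D\,4^Le^{-\gamma(x/2)^{2/k}}.
$$

*Proof of the Corollary.* The total variation of $\mu_n-\mu$ is at most 2, so

$$
|J_{n,k}(f)|\le \frac{2^k}{k!}\,n^{k/2}\le2n^{k/2}. \tag{1.5}
$$

Hence the probability is zero if $x>2n^{k/2}$. Otherwise apply (1.3) with $\sigma=1$ and with $x/2$ in place of $x$. ∎

*Remark.* The normalization $\sigma\le1$ is tacit in the theorem of [7] and explicit in its Proposition 1. For $\sigma>1$ the Corollary gives (1.4), with other constants, if $\log\frac2\sigma$ is read as $\log2$. Some such convention is necessary. Indeed, take $k=1$ and the Lebesgue measure on $[0,1]$, cut $[0,1]$ into $2n$ equal intervals, and let $\mathcal F$ consist of the functions $\frac14 1_A$, where $A$ is a union of these intervals. Then we may take $D=1$ and $L=n$, while $\sup_f|J_{n,1}(f)|\ge\sqrt n/8$ always holds. So (1.4) would fail for $\sigma=2$ and large $n$.

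The proof in [7] (see also the journal version [8]) starts from a separately proved tail estimate for a single integral. It expands $J_{n,k}$ into degenerate $U$-statistics and decouples them. It then proves two propositions simultaneously, by induction on $k$ and backward induction on the level of the tail.

For degenerate $U$-statistics a more direct method is known. Nolan and Pollard [10] and Sherman [11] combine symmetrization with chaining, the latter by means of Bonami's inequality [1]. Giné and Mason [4, Theorem 8] and Chen and Kato [2, Theorem 5.1] obtain bounds on low moments that depend on the variance. They control the random radius of the class by Hoeffding's averaging [5] and an estimate for sums of independent variables. The closest work is that of Minsker and Yao [9, Corollary 1 and the remark after it]. They bound all moments of degenerate $U$-processes by an expression of the same shape as (2.1) below, using generic chaining and moment inequalities for suprema of empirical processes. Our Sections 4 and 5 are an elementary version of this method, and their ideas are not claimed as new.

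To reach the Theorem along that route one needs three further ingredients:

- a combinatorial expansion of $J_{n,k}$ into degenerate $U$-statistics, with bounds on its coefficients;
- covering bounds for the projected kernels;
- a randomization inequality for degenerate $U$-statistics.

Proposition 2 below replaces all three by one application of Jensen's inequality. I have not found it in the literature, although its components have precedents. Symmetrized Poisson processes were used for multiple Poisson integrals by Kallenberg and Szulga [6]. Comparing a part of a sample with a Poisson sample at the cost of a constant factor is a familiar device; see e.g. Deheuvels and Mason [3]. No result of the papers mentioned here is assumed in the proof.

Section 2 reduces the Theorem to Propositions 2 and 3. Section 3 proves Proposition 2. Section 4 contains the chaining lemma, from which Proposition 3 is derived in Section 5. The Appendix gives the standard short proof of the form of Bonami's inequality that we use.

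## 2. Reduction of the Theorem to an estimate for polynomials of random signs

From now on $\mathcal F$ satisfies the conditions of the Theorem, and $\sup_f$ means the supremum over $\mathcal F$. We may assume that $\mathcal F$ is not empty, so $D\ge1$ and $L\ge0$. Write $\|Z\|_p=(E|Z|^p)^{1/p}$ and

$$
p_0=2+\log D+L\log\frac4\sigma .
$$

**Proposition 1.** *There is a constant $K=K(k)\ge1$ such that*

$$
\Bigl\|\sup_f|J_{n,k}(f)|\Bigr\|_p\le Kp^{k/2}\Bigl(\sigma+\sqrt{\frac pn}\Bigr)\qquad\text{for all }p\ge p_0. \tag{2.1}
$$

*Proof of the Theorem from Proposition 1.* Put $u=(x/\sigma)^{2/k}$, $\gamma=(2eK)^{-2/k}$ and $p=\gamma u$. Then $p\le u\le n\sigma^2$. If $p\ge p_0$, the right-hand side of (2.1) is at most $2K\sigma p^{k/2}=x/e$. Markov's inequality then bounds the probability in (1.3) by $e^{-p}\le e^{p_0-p}$. If $p<p_0$, the bound $e^{p_0-p}$ holds trivially. This is (1.3).

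If moreover $u\ge ML\log\frac2\sigma$ with $M=4/\gamma$, then $(4/\sigma)^L\le(2/\sigma)^{2L}\le e^{\gamma u/2}$. This gives (1.4). ∎

Let $I(m,k)$ be the set of sequences $i=(i_1,\dots,i_k)$ of different elements of $\{1,\dots,m\}$. Let $\eta_1,\eta_2,\dots$ have distribution $\mu$, let $\varepsilon_1,\varepsilon_2,\dots$ take the values $\pm1$ with probability $\frac12$, and let $N$ be Poisson distributed with mean $n$. All these variables are independent of each other and of the $\xi_j$. Define

$$
W_m(f)=\sum_{i\in I(m,k)}\varepsilon_{i_1}\cdots\varepsilon_{i_k}\,f(\eta_{i_1},\dots,\eta_{i_k}). \tag{2.2}
$$

In particular, $W_m(f)=0$ if $m<k$. Proposition 1 follows from the next two results.

**Proposition 2.** *For all $p\ge1$,*

$$
\Bigl\|\sup_f|J_{n,k}(f)|\Bigr\|_p\le\frac{2^{k+1}}{k!\,n^{k/2}}\Bigl\|\sup_f|W_N(f)|\Bigr\|_p .
$$

**Proposition 3.** *There is a constant $K_1=K_1(k)$ such that*

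$$
\Bigl\|\sup_f|W_m(f)|\Bigr\|_p\le K_1(mp)^{k/2}\Bigl(\sigma+\sqrt{\frac pm}\Bigr)\qquad\text{for all }m\ge k,\ p\ge p_0. \tag{2.3}
$$

*Proof of Proposition 1 from Propositions 2 and 3.* For $p>n$, (2.1) follows from (1.5). Let $p\le n$. The right-hand side of (2.3) is increasing in $m$. Replace $m$ there by $m+n$ and use $1+m/n\le e^{m/n}$. This gives

$$
\Bigl\|\sup_f|W_m(f)|\Bigr\|_p\le K_1(np)^{k/2}\Bigl(\sigma+\sqrt{\frac pn}\Bigr)e^{km/(2n)}\qquad\text{for all }m\ge0 .
$$

Raise this to the power $p$ and average over $m$ with the distribution of $N$. Since $p/n\le1$, convexity yields

$$
Ee^{kpN/(2n)}=\exp\bigl\{n(e^{kp/(2n)}-1)\bigr\}\le\exp\bigl\{p(e^{k/2}-1)\bigr\}.
$$

The $p$-th root of the last expression depends only on $k$, so Proposition 2 gives (2.1). ∎

## 3. The symmetrization argument. The proof of Proposition 2

For $V\subset\{1,\dots,k\}$, let $f_V$ be obtained from $f$ by integrating out, with respect to $\mu$, the variables whose index is not in $V$. Let $S_V(f)$ be the sum of $f_V(\xi_{j_s},\,s\in V)$ over all choices of different indices $j_s\in\{1,\dots,n\}$, $s\in V$. Thus $S_\emptyset(f)=\int f\,d\mu^k$.

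As $\mu$ is non-atomic, the sample points are almost surely different, and a diagonal involving a variable integrated by $\mu$ has measure zero. So multiplying out the product in (1.1) gives

$$
k!\,n^{k/2}J_{n,k}(f)=\sum_V(-n)^{k-|V|}S_V(f). \tag{3.1}
$$

We want to replace $\mu$ by a second sample. A second sample of size $n$ would produce falling factorials of $n$ instead of the powers in (3.1). A sample of Poisson size produces exact powers, while thinning makes the size of the first sample comparable to a Poisson variable too.

For any finite list of points of $X$, each carrying a sign, form the sum (2.2), and let $\Phi$ be the supremum over $\mathcal F$ of the $p$-th power of its absolute value. Reordering the list does not change $\Phi$. Hence, for independent $\mu$-distributed points with prescribed signs, $E\Phi$ depends only on the number $a$ of plus signs and the number $b$ of minus signs. Denote it by $\varphi(a,b)$, and put $q(j)=e^{-n/2}(n/2)^j/j!$. We compare two random lists.

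The first list is $(\eta_i,\varepsilon_i)$, $1\le i\le N$. It has $a$ plus signs and $b$ minus signs with probability $P(N=a+b)\binom{a+b}a2^{-a-b}=q(a)q(b)$. Therefore

$$
E\sup_f|W_N(f)|^p=\sum_{a,b\ge0}q(a)q(b)\varphi(a,b). \tag{3.2}
$$

For the second list, keep each $\xi_j$ with probability $\frac12$, and give the points kept the sign $+$. Append $\eta_1,\dots,\eta_{N'}$ with the sign $-$, where $N'$ is Poisson distributed with mean $n/2$. The $n$ choices and $N'$ are independent of each other and of all the points. Let $T(f)$ be the sum (2.2) formed from this list. Then

$$
E\sup_f|T(f)|^p=\sum_{a=0}^n\sum_{b\ge0}\binom na2^{-n}q(b)\varphi(a,b). \tag{3.3}
$$

Group the terms of $T(f)$ according to the set $V$ of arguments occupied by points $\xi_j$. A given choice of $|V|$ different points $\xi_j$ is kept with probability $2^{-|V|}$. The other $t=k-|V|$ arguments contribute the sign $(-1)^t$. They can be filled in $N'(N'-1)\cdots(N'-t+1)$ ways, and this number has expectation $(n/2)^t$. By (3.1),

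$$
E\bigl(T(f)\mid\xi_1,\dots,\xi_n\bigr)=\sum_V2^{-|V|}\Bigl(-\frac n2\Bigr)^{k-|V|}S_V(f)=2^{-k}k!\,n^{k/2}J_{n,k}(f).
$$

Jensen's inequality now gives

$$
\Bigl\|\sup_f|J_{n,k}(f)|\Bigr\|_p\le\frac{2^k}{k!\,n^{k/2}}\Bigl\|\sup_f|T(f)|\Bigr\|_p .
$$

In view of (3.2) and (3.3), it remains to check that $\binom na2^{-n}\le2q(a)$. Since

$$
\binom na2^{-n}=\frac{q(a)\,q(n-a)}{P(N=n)},
$$

it suffices to show that $\max_jq(j)\le2P(N=n)$. For $n=1$ this says $e^{-1/2}\le2/e$, which is true. For $n\ge2$ the maximum is attained at $r=\lfloor n/2\rfloor\ge n/3$. Stirling's bounds $\sqrt{2\pi j}\le j!\,(e/j)^j\le e\sqrt j$ give

$$
q(r)\le\frac{e^{-r}r^r}{r!}\le\sqrt{\frac3{2\pi n}}\le\frac2{e\sqrt n}\le2P(N=n).
$$

Proposition 2 is proved. ∎

## 4. Two tools for the proof of Proposition 3

The first tool is Bonami's inequality [1], with a non-optimal constant. It is proved in the Appendix.

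**Proposition A.** *For real numbers $a_i$, $i\in I(m,d)$, and $p\ge2$,*

$$
\Bigl\|\sum_{i\in I(m,d)}a_i\,\varepsilon_{i_1}\cdots\varepsilon_{i_d}\Bigr\|_p\le\sqrt{d!}\,(2p)^{d/2}\Bigl(\sum_{i\in I(m,d)}a_i^2\Bigr)^{1/2}.
$$

The second tool extends it to an $L_2$-dense class. We shall use it with $d=1$ and with $d=k$.

**Lemma 1 (Chaining Lemma).** *Let $\mathcal G$ be an $L_2$-dense class on $X^k$ with parameter $D$ and exponent $L$. Let $m\ge d\ge1$, and fix points $y_i\in X^k$, $i\in I(m,d)$. Let $\rho$ be their empirical distribution and $\|\cdot\|_\rho$ the norm of $L_2(\rho)$. Put*

$$
Z(g)=\sum_{i\in I(m,d)}\varepsilon_{i_1}\cdots\varepsilon_{i_d}\,g(y_i).
$$

*Then for $p\ge p_0$, with $c_d=26\sqrt{2^dd!}$,*

$$
\Bigl\|\sup_{g\in\mathcal G}|Z(g)|\Bigr\|_p\le c_d(mp)^{d/2}\Bigl(\sigma+\sup_{g\in\mathcal G}\|g\|_\rho\Bigr).
$$

*Proof of Lemma 1.* Put $B=\sqrt{d!}\,(2mp)^{d/2}$. By Proposition A, $\|Z(h)\|_p\le B\|h\|_\rho$ for every function $h$. Bounding a maximum of $p$-th powers by their sum, we get for every finite set $\mathcal H$ of functions

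$$
\Bigl\|\max_{h\in\mathcal H}|Z(h)|\Bigr\|_p\le B\,|\mathcal H|^{1/p}\max_{h\in\mathcal H}\|h\|_\rho. \tag{4.1}
$$

For $j\ge0$ choose a $2^{-j}\sigma$-dense subset $\mathcal G_j$ of $\mathcal G$ in $L_2(\rho)$ with at most $D\sigma^{-L}2^{jL}$ elements. The condition $p\ge p_0$ implies $D\sigma^{-L}\le e^p$ and $4^L\le e^p$. Hence $|\mathcal G_j|^{1/p}\le e^{1+j/2}$.

For $j\ge1$ and $g\in\mathcal G_j$ choose $\pi_jg\in\mathcal G_{j-1}$ with $\|g-\pi_jg\|_\rho\le2^{1-j}\sigma$. Approximate an element of $\mathcal G$ by one of $\mathcal G_t$, and follow the maps $\pi_t,\dots,\pi_1$ down to $\mathcal G_0$. The approximation changes $Z$ by at most $m^d2^{-t}\sigma$, because $|Z(h)|\le m^d\|h\|_\rho$. Letting $t\to\infty$ we obtain

$$
\sup_{g\in\mathcal G}|Z(g)|\le\max_{g\in\mathcal G_0}|Z(g)|+\sum_{j\ge1}\max_{g\in\mathcal G_j}|Z(g-\pi_jg)| .
$$

By (4.1), the $L_p$ norm of the right-hand side is at most

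$$
eB\sup_{g\in\mathcal G}\|g\|_\rho+B\sigma\sum_{j\ge1}e^{1+j/2}\,2^{1-j}.
$$

The geometric series has sum less than 26. ∎

## 5. The proof of Proposition 3

We shall apply Lemma 1 conditionally on the points $\eta_j$. This requires a bound on the random radius $R\ge0$ of the class, defined by

$$
R^2=\sup_f\frac1{|I(m,k)|}\sum_{i\in I(m,k)}f^2(\eta_{i_1},\dots,\eta_{i_k}). \tag{5.1}
$$

The bound comes from Lemma 1 itself.

**Lemma 2.** *If $m\ge k$ and $p\ge p_0$, then $\|R\|_p\le\sigma+4c_1\sqrt{2kp/m}$.*

*Proof of Lemma 2.* Let $l=\lfloor m/k\rfloor\ge m/(2k)$. The blocks $\zeta_j=(\eta_{(j-1)k+1},\dots,\eta_{jk})$, $1\le j\le l$, are independent with distribution $\mu^k$. Put

$$
Q=\sup_f\frac1l\sum_{j=1}^lf^2(\zeta_j),\qquad r=\|Q\|_p^{1/2}\le1 .
$$

Following Hoeffding [5], average $\frac1l\sum_jf^2(\zeta_j)$ over all permutations of $\eta_1,\dots,\eta_m$. The result is the mean appearing in (5.1). So $R^2$ is at most an average of random variables distributed as $Q$, and $\|R\|_p^2\le\|R^2\|_p\le r^2$. It is therefore enough to bound $r$.

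We use the classical symmetrization. Center $f^2(\zeta_j)$ by its expectation, which is at most $\sigma^2$. By Jensen's inequality, the $L_p$ norm of the supremum of the centered sums does not decrease if this expectation is replaced by $f^2(\zeta_j')$, where $(\zeta'_j)$ is an independent copy of $(\zeta_j)$. Multiplying the differences $f^2(\zeta_j)-f^2(\zeta'_j)$ by independent signs does not change their joint distribution. Hence

$$
r^2\le\sigma^2+\frac2l\Bigl\|\sup_f\Bigl|\sum_{j=1}^l\varepsilon_jf^2(\zeta_j)\Bigr|\Bigr\|_p. \tag{5.2}
$$

The class $\{f^2/2:\ f\in\mathcal F\}$ is $L_2$-dense with parameter $D$ and exponent $L$, because $|f^2-g^2|/2\le|f-g|$ for $f,g\in\mathcal F$. If $\rho$ is the empirical distribution of $\zeta_1,\dots,\zeta_l$, then $\|f^2/2\|_\rho\le\|f\|_\rho\le\sqrt Q$. Apply Lemma 1 to this class with $d=1$, conditionally on the $l$ points $\zeta_j$. Since $\|\sqrt Q\|_p\le r$, (5.2) becomes

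$$
r^2-\sigma^2\le4c_1\sqrt{p/l}\;(r+\sigma).
$$

Dividing by $r+\sigma$ gives $r\le\sigma+4c_1\sqrt{p/l}$, and the lemma follows. ∎

*Proof of Proposition 3.* Condition on $\eta_1,\dots,\eta_m$, and apply Lemma 1 with $\mathcal G=\mathcal F$, $d=k$ and $y_i=(\eta_{i_1},\dots,\eta_{i_k})$. Then take the $L_p$ norm with respect to the $\eta_j$ and use Lemma 2:

$$
\Bigl\|\sup_f|W_m(f)|\Bigr\|_p\le c_k(mp)^{k/2}\bigl(\sigma+\|R\|_p\bigr)\le c_k(mp)^{k/2}\Bigl(2\sigma+4c_1\sqrt{\frac{2kp}m}\Bigr).
$$

This proves Proposition 3, and with it the Theorem. ∎

## Appendix. The proof of Proposition A

Let $r=\lceil p/2\rceil$, so that $p\le2r\le2p$. For $0\le j\le r$,

$$
\binom{2r}{2j}=\binom rj\prod_{s=1}^j\frac{2r-2s+1}{2s-1}\le\binom rj(2r)^j .
$$

The binomial theorem therefore gives $E(u+\varepsilon_1v)^{2r}\le(u^2+2rv^2)^r$ for real $u$ and $v$. We claim that, for all real coefficients $b_A$,

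$$
\Bigl\|\sum_{A\subset\{1,\dots,m\}}b_A\prod_{j\in A}\varepsilon_j\Bigr\|_{2r}^2\le\sum_A(2r)^{|A|}b_A^2 .
$$

This is clear for $m=0$. For $m\ge1$ write the polynomial as $U+\varepsilon_mV$, where $U$ and $V$ depend only on $\varepsilon_1,\dots,\varepsilon_{m-1}$. Integrating first in $\varepsilon_m$, we get

$$
\|U+\varepsilon_mV\|_{2r}^2\le\|U^2+2rV^2\|_r\le\|U\|_{2r}^2+2r\|V\|_{2r}^2,
$$

and the claim follows by induction.

For the polynomial of Proposition A only sets with $|A|=d$ occur, and $b_A$ is the sum of the $a_i$ over the $d!$ orderings $i$ of $A$. Thus $\sum_Ab_A^2\le d!\sum_ia_i^2$ by the Schwarz inequality. Since $p\le2r\le2p$, Proposition A follows. ∎
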